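\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools,lmodern,microtype,tikz-cd}
\usepackage[centering,vscale=0.75,hscale=0.75]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thmintro}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\bA}{\mathbf A^1_{\mathbb C}}
\newcommand{\hG}{\widehat{\mathbf G}}
\newcommand{\Mod}{\mathrm{Mod}}
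\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\dStn}{\mathrm{dStn}_{\mathbb C}}
\newcommand{\dAnSt}{\mathrm{dAnSt}_{\mathbb C}}
\newcommand{\bfMap}{\mathbf{Map}}
\newcommand{\bfAnCoh}{\mathbf{AnCoh}}
\newcommand{\bfAnPerf}{\mathbf{AnPerf}}
\newcommand{\DR}{_{\mathrm{dR}}}
\newcommand{\B}{_{\mathrm B}}
\newcommand{\red}{_{\mathrm{red}}}
\newcommand{\topl}{^{\mathrm{top}}}
\newcommand{\RH}{\eta_{\mathrm{RH}}}
\newcommand{\trunc}{\mathrm t_0}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{The derived Riemann-Hilbert correspondence via the Cauchy problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of M.~Porta's derived Riemann-Hilbert correspondence, for perfect and for almost perfect complexes, over an arbitrary derived analytic base.
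The theorem is reduced to the invertibility of one operator on ordinary coherent sheaves, and this is proved by solving a linear differential equation.
The argument uses neither Deligne's relative correspondence nor deformation theory.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A linear differential equation on a disc has exactly one solution with a prescribed initial value.
The Riemann-Hilbert correspondence between flat connections and local systems is the global form of this fact.
P.~Deligne proved it for coherent sheaves varying in an analytic family \cite[I, Théorème 2.23]{Deligne}.
C.~Simpson expressed it through two stacks attached to a complex manifold $X$, the \emph{de Rham shape} $X\DR$ and the \emph{Betti shape} $X\B$, and allowed certain higher stacks as coefficients \cite[\S 9]{Simpson}.
In this language the correspondence is the pullback along a morphism
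\[ \RH \colon X\DR \to X\B . \]
M.~Porta then proved a version in which both the coefficients and the parameter space are derived:

\begin{thmintro}[{M.~Porta \cite[Theorem 6.11]{Porta}; cf.\ Theorem \ref{thm:main}}] \label{thm:intro}
Let $X$ be a complex manifold.
Pullback along $\RH$ gives equivalences of derived mapping stacks
\[ \bfMap(X\B, \bfAnCoh^-) \simeq \bfMap(X\DR, \bfAnCoh^-), \qquad \bfMap(X\B, \bfAnPerf) \simeq \bfMap(X\DR, \bfAnPerf) , \]
as stacks of symmetric monoidal stable $\infty$-categories.
\end{thmintro}

Concretely, the first assertion says that $\Coh^-(V \times X\B) \to \Coh^-(V \times X\DR)$ is an equivalence for every derived Stein space $V$.
The proof in \cite{Porta} takes Deligne's theorem as its input and extends it in two stages.
To pass from sheaves to complexes, it constructs a $t$-structure on $\Coh^-(V \times X\DR)$, by means of formal GAGA over Stein compacts and the flatness of completions.
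To pass from ordinary to derived $V$, it climbs the Postnikov tower of $V$, by means of analytic square-zero extensions, limits of monadic adjunctions, and gluing and convergence results for modules.

The purpose of this paper is to prove Theorem \ref{thm:intro} without any of these ingredients, Deligne's theorem included.
We go back to the differential equation, in four steps.
\begin{enumerate}
\item The statement is local on $X$. Since it allows parameters, it is also stable under products of manifolds. So it is enough to treat the unit disc $D$, with coordinate $t$.
\item Let $\cF \in \Coh^-(V \times D\DR)$ and $z \in D$. The sections of $\cF$ form the fiber of an operator $\nabla$ on $\Gamma(V \times D; \cF)$, and the sections over $V \times \{z\}$ form the cofiber of $t - z$. Hence
\[ \fib\big( \Gamma(V \times D\DR; \cF) \to \Gamma(V \times \{z\}; \cF) \big) \simeq \fib\big( \nabla \circ (t-z) \big) . \]
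\item The invertibility of $\nabla \circ (t-z)$ can be tested on homotopy groups. These are sections of coherent sheaves on the \emph{ordinary} space $\trunc(V) \times D$, where the question becomes a Cauchy problem. This one observation replaces both stages described above.
\item It follows that restriction to any point $z$ is right adjoint to $\RH^*$. By Nakayama's lemma, the adjunction is an equivalence.
\end{enumerate}
Besides basic sheaf theory, we use Cartan's theorems A and B, the existence and uniqueness theorem for linear differential equations, the Seifert-van Kampen theorem, and the foundational facts about derived analytic spaces stated in Section \ref{sec:review}.
No result of \cite{Porta} is used.

\begin{rem}
We know of no other proof of Theorem \ref{thm:intro}; the later papers \cite{HP,PS,KTY} quote it from \cite{Porta}.
There are several neighbouring theorems.
Flat superconnections are compared with $\infty$-local systems by J.~Block and A.~Smith \cite{BS} and by J.~Chuang, J.~Holstein and A.~Lazarev \cite{CHL}.
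J.~Pridham \cite[\S 5]{Pridham} obtains such a comparison for perfect complexes with coefficients in topological dg algebras.
B.~Toën and G.~Vezzosi \cite{TV} treat derived foliations.
In P.~Scholze's analytic Riemann-Hilbert correspondence (see \cite[Lecture 10]{Scholze}) the de Rham and Betti stacks are themselves isomorphic, but the de Rham stack is a different one, built from overconvergent rather than formal neighbourhoods.
\end{rem}

\begin{rem}
Several of the ideas below are borrowed.
Working one variable at a time, and lifting a connection to a free module, are taken from Deligne's proof of his theorem.
Lemma \ref{lem:cauchy} is a form of the classical analytic content of that theorem, and we prove it by a dévissage like the one in M.~Kashiwara's version of the Cauchy-Kovalevskaya theorem \cite{Kashiwara}.
Lemma \ref{lem:formal} is standard (compare \cite{GRind} and \cite[Lemma 4.1]{Porta}).
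Proposition \ref{prop:square} is a one-variable form of A.~Grothendieck's formal Poincaré lemma argument \cite{Grothendieck}; its formulation as a square was suggested by the relation between free Lie algebroids and square-zero extensions in \cite[Chapter 8]{GR}.
The localization on $X$, and the use of a section to detect perfect complexes, already appear in \cite{Porta}.
Our contribution is to combine these ideas through the operator $\nabla \circ (t-z)$, so that no induction on the complex or on the base is needed.
\end{rem}

\bigskip
\paragraph{\textbf{Notations}}

Limits, colimits, tensor products, pullbacks and $\Gamma$ are taken in the $\infty$-categorical sense \cite{HTT,HA}, and complexes are indexed homologically.
If $M$ is a sheaf of abelian groups, $M(W)$ is its ordinary group of sections over $W$.
We write $\bA$ for the analytic affine line and $D \subset \bA$ for the open unit disc, with coordinate $t$.
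If $R$ is a finite-dimensional local $\CC$-algebra, $\Sp(R)$ is the one-point analytic space with ring of functions $R$.

\section{Recollections on derived $\CC$-analytic geometry} \label{sec:review}

Let $\dStn$ be the $\infty$-category of derived Stein spaces \cite{DAGIX,PortaGAGA}.
Such a space $U$ has an underlying topological space, on which all sheaves are hypercomplete, and an underlying sheaf $\cO_U$ of simplicial commutative $\CC$-algebras.
Replacing $\cO_U$ by $\pi_0 \cO_U$ gives an ordinary Stein space $\trunc(U)$, whose reduction we denote by $U\red$.

A \emph{stack} is a hypercomplete sheaf of spaces on $\dStn$ for the analytic topology.
Stacks form an $\infty$-topos $\dAnSt$.
In particular colimits of stacks are stable under base change, and every stack is a colimit of derived Stein spaces.
A point $u$ of $U \in \dStn$ defines a stalk functor $Z \mapsto Z_u \coloneqq \colim_W Z(W)$, where $W$ runs over the Stein neighbourhoods of $u$.
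These functors preserve colimits and finite limits, and together they detect equivalences and effective epimorphisms.

\begin{thm}[{\cite[\S\S 11--12]{DAGIX}, \cite[\S\S 2--3]{PortaGAGA}}] \label{thm:foundations}
\leavevmode
\begin{enumerate}
\item Ordinary analytic spaces embed fully faithfully in derived ones, and these embed fully faithfully in $\dAnSt$. Derived analytic spaces are closed under finite limits, and $\trunc$ preserves finite products.
\item One has $\Map(U, \bA) \simeq \Omega^\infty \Gamma(U; \cO_U)$, compatibly with sums and products. An open subspace $Y' \subset Y$ represents the subfunctor of maps to $Y$ with image in $Y'$.
\item If $Y' \to Y$ is a closed immersion and $U \to Y$ is any map, then $U \times_Y Y' \to U$ is a closed immersion, and the structure sheaf of $U \times_Y Y'$ is $\cO_U \otimes_{\cO_Y} \cO_{Y'}$ (inverse images of sheaves being understood).
\end{enumerate}
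\end{thm}

For $U \in \dStn$, let $\Mod(U)$ be the stable $\infty$-category of all sheaves of $\cO_U$-modules.
A module $\cF$ lies in $\Coh^-(U)$ if the sheaves $\pi_i \cF$ are coherent on $\trunc(U)$ and, locally, vanish for $i \ll 0$.
It lies in $\Perf(U) \subset \Coh^-(U)$ if it is locally obtained from $\cO_U$ by finitely many shifts, cones and retracts.
The assignment $U \mapsto \Mod(U)$ satisfies descent.
The two conditions above are local and are preserved by pullbacks and tensor products; they define the stacks of $\infty$-categories $\bfAnCoh^-$ and $\bfAnPerf$ of Theorem \ref{thm:intro}.

The functors $\Mod$, $\Coh^-$ and $\Perf$ extend uniquely to $\dAnSt$ so as to take colimits to limits.
The value of $\bfMap(Z, \bfAnCoh^-)$ on $V$ is then $\Coh^-(V \times Z)$, and likewise for $\Perf$.
Given $\cF \in \Mod(Z)$ and a stack $Y$ over $Z$, we write $\cF_Y$ for the pullback and $\Gamma(Y; \cF)$ for the complex of maps $\cO_Y \to \cF_Y$.
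The functor $\Gamma(-; \cF)$ takes colimits of stacks over $Z$ to limits.

Cartan's theorems A and B say that a coherent sheaf on a Stein space is generated by its global sections and has no higher cohomology \cite{GrauertRemmert}.
The second extends to complexes in the usual way:

\begin{lem} \label{lem:cartan}
For $U \in \dStn$ and $\cF \in \Coh^-(U)$, the sheafification map $\pi_i \Gamma(U; \cF) \to (\pi_i \cF)(U)$ is bijective.
\end{lem}

\begin{proof}
Let $W \subset U$ be a Stein open subset.
Theorem B and the hypercohomology spectral sequence give $\pi_i \Gamma(W; \tau_{\le n} \cF) \cong (\pi_i \cF)(W)$ for $n \ge i$.
By the Milnor sequence, the same formula holds for $\lim_n \tau_{\le n} \cF$.
As the $W$ form a basis, $\cF \to \lim_n \tau_{\le n} \cF$ is bijective on homotopy sheaves, hence an equivalence.
\end{proof}

We will need to compute two kinds of pullback.

\begin{lem} \label{lem:pullbacks}
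Let $U \in \dStn$.
\begin{enumerate}
\item Let $R$ be a finite-dimensional local $\CC$-algebra and let $\cF \in \Mod(U)$. The projection $U \times \Sp(R) \to U$ is a homeomorphism, and the natural map $\cF \otimes_\CC R \to \cF_{U \times \Sp(R)}$ is an equivalence.
\item Let $i_z \colon U \to U \times D$ be the section given by $z \in D$ and let $\cF \in \Mod(U \times D)$. The restriction map $\cF \to i_{z*} i_z^* \cF$ is a cofiber of $t - z \colon \cF \to \cF$.
\end{enumerate}
\end{lem}

\begin{proof}
The projection in (1) is a homeomorphism and $i_z$ is a closed embedding, as one sees on truncations.
Both statements therefore follow from the case $\cF = \cO$ by tensoring with $\cF$.
In that case (2) is Theorem \ref{thm:foundations}(3) for $\{z\} \to D$.
The same theorem for $\Sp(\CC) \to \Sp(R)$ shows that $\cO_U \otimes_\CC R \to \cO_{U \times \Sp(R)}$ becomes an equivalence after applying $- \otimes_R \CC$.
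This gives (1), because the $R$-module $R$ is a finite iterated extension of copies of $\CC$.
\end{proof}

\section{Shapes and polydiscs}

\begin{defin}
Let $X$ be a complex manifold.
Its \emph{de Rham shape} is the sheaf of sets $X\DR(U) \coloneqq \mathrm{Hom}(U\red, X)$.
Its \emph{Betti shape} $X\B$ is the constant stack on the homotopy type $X\topl$ of $X$.
\end{defin}

Let $\cP$ be the poset of open subsets of $X$ that are biholomorphic to some polydisc $D^n$.

\begin{lem} \label{lem:polydiscs}
The maps $\colim_{P \in \cP} P\DR \to X\DR$ and $\colim_{P \in \cP} P\B \to X\B$ are equivalences.
\end{lem}

\begin{proof}
Since $\cP$ is a basis, for each $x \in X$ the poset $\cP_x \coloneqq \{ P \in \cP \mid x \in P \}$ is cofiltered, so its nerve is weakly contractible.
This is the hypothesis of the Seifert-van Kampen theorem \cite[Theorem A.3.1]{HA}, whose conclusion is $\colim_P P\topl \simeq X\topl$.
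The constant stack functor preserves colimits, so the second map is an equivalence.

We check the first on stalks.
An element of $(X\DR)_u$ is a germ $f \colon (U\red, u) \to X$, and it belongs to the subset $(P\DR)_u$ exactly when $f(u) \in P$.
The fiber of $\colim_P (P\DR)_u$ over $f$ is thus the nerve of $\cP_{f(u)}$, which is weakly contractible.
\end{proof}

Each $P\B$ is a final object.
We define $\RH \colon X\DR \to X\B$ as the colimit of the unique maps $P\DR \to P\B$.
By the lemma, every transformation $(-)\DR \to (-)\B$ that is natural for open immersions is given by this colimit.
In particular, $\RH$ agrees with the transformation of \cite[\S 3]{Porta}.

\section{Cohomology of the de Rham disc}

In this section we compute sections over $V \times D\DR$ as the fiber of an operator.
Let $q \colon D \to D\DR$ be the canonical map.
Let $\hG \subset \bA$ be the substack of functions whose restriction to $U\red$ is zero; we call its coordinate $x$.
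Put $T_n \coloneqq \Sp(\CC[x]/x^n)$.

\begin{lem} \label{lem:formal}
\leavevmode
\begin{enumerate}
\item The map $q$ is an effective epimorphism, and $(t,x) \mapsto (t, t+x)$ is an equivalence $D \times \hG \simeq D \times_{D\DR} D$.
\item The map $\colim_n T_n \to \hG$ is an equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
We work on the stalks at $u \in U$, and set $A \coloneqq \cO_{U,u}$.
The spaces $D_u$ and $\hG_u$ are unions of components of $\Omega^\infty A$: those of the germs $f \in \pi_0 A$ with $|f(u)| < 1$, and those of the nilpotent germs, respectively.
The set $(D\DR)_u$ consists of the germs with $|f(u)| < 1$, taken modulo nilpotents.
This proves (1).

By Theorem \ref{thm:foundations}(3), the derived zero locus of $x^n \colon \bA \to \bA$ is the ordinary space $T_n$.
So the fiber of $(T_n)_u$ over $f \in \hG_u$ is the space of paths from $f^n$ to $0$ in $\Omega^\infty A$.
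Multiplying paths by $f$ defines a map $T_n \to T_{n+1}$ over $\bA$; by Theorem \ref{thm:foundations}(1), the only such map is the inclusion.
As $f$ is nilpotent, these path spaces are nonempty for large $n$, and are then torsors under $\Omega^{\infty+1} A$.
Their colimit is a torsor under $\Omega^{\infty+1}(A[f^{-1}])$.
Since $A[f^{-1}] \simeq 0$, it is contractible, which proves (2).
\end{proof}

Let $T \coloneqq \Sp(\CC[\varepsilon]/\varepsilon^2)$, and define $a, b \colon D \times T \to D$ by $a = t + \varepsilon$ and $b = t$.
They agree on the reduction of $D \times T$, so $qa = qb$.
Thus $a$, $b$ and their common section $\iota \colon D \to D \times T$ are maps over $D\DR$.
No choice of homotopy is involved, because $D\DR$ is a sheaf of sets.
We use the same letters for all base changes of $q$, $a$, $b$ and $\iota$.

\begin{prop} \label{prop:square}
Let $Z$ be a stack over $D\DR$, let $Y \coloneqq Z \times_{D\DR} D$ and let $\cF \in \Mod(Z)$.
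Then the following square is cartesian:
\[ \begin{tikzcd}
\Gamma(Z; \cF) \arrow{r}{q^*} \arrow{d}[swap]{q^*} & \Gamma(Y; \cF) \arrow{d}{a^*} \\
\Gamma(Y; \cF) \arrow{r}{b^*} & \Gamma(Y \times T; \cF) .
\end{tikzcd} \]
\end{prop}

\begin{proof}
The square can be formed for every stack $Z'$ over $Z$, and each of its corners takes colimits in $Z'$ to limits.
By Lemma \ref{lem:formal}(1), $Z$ is the colimit of the \v{C}ech nerve of $Y \to Z$.
Each term of this nerve is a colimit of derived Stein spaces mapping to $Y$.
We may therefore assume that $Z$ is a derived Stein space and that $Z \to D\DR$ lifts to a map $g \colon Z \to D$.

Lemma \ref{lem:formal}(1) now identifies the substack $Y \subset Z \times D$ with $Z \times \hG$, through $t = g + x$.
In these coordinates $b$ is the projection and $a$ is $x \mapsto x + \varepsilon$.
Fix $i$ and put $N \coloneqq \pi_i \Gamma(Z; \cF)$.
Lemma \ref{lem:pullbacks}(1) gives $\pi_i \Gamma(Z \times \Sp(R); \cF) \cong N \otimes_\CC R$, naturally in $R$.
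We apply this to $T_n$ and $T_n \times T$, and pass to the limit by Lemma \ref{lem:formal}(2).
The transition maps are surjective in every degree, so there is no $\lim^1$ term, and
\[ \pi_i \Gamma(Y; \cF) \cong N[[x]], \qquad \pi_i \Gamma(Y \times T; \cF) \cong N[[x]] \oplus \varepsilon N[[x]] . \]
The map $x \mapsto x + \varepsilon$ sends $T_n \times T$ to $T_{n+1}$, so naturality in $R$ gives $a^* f = f + \varepsilon f'$.
Similarly $b^* h = h$.
In degree $i$, the square therefore yields the sequence
\[ 0 \longrightarrow N \longrightarrow N[[x]] \oplus N[[x]] \xrightarrow{\ (f,h) \mapsto (f - h) + \varepsilon f' \ } N[[x]] \oplus \varepsilon N[[x]] \longrightarrow 0 . \]
It is exact: as $N$ is a $\CC$-vector space, $f \mapsto f'$ is surjective with kernel $N$.
Since this holds for all $i$, the square is cartesian.
\end{proof}

\begin{defin}
Let $S$ be an ordinary analytic space and let $M$ be an ordinary sheaf of $\cO$-modules on an open subset of $S \times D$.
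A \emph{connection} on $M$ is an additive endomorphism $\nabla$ of $M$ such that
\[ \nabla(fm) = (\partial_t f)\, m + f\, \nabla m \]
for all local sections $f$ of $\cO$ and $m$ of $M$.
\end{defin}

\begin{cor} \label{cor:nabla}
Let $V \in \dStn$, let $Y \coloneqq V \times D$ and let $\cF \in \Mod(V \times D\DR)$.
There is a $\CC$-linear endomorphism $\nabla$ of the sheaf $\cF_Y$ which induces a connection on each $\pi_i \cF_Y$ and fits in a fiber sequence
\[ \Gamma(V \times D\DR; \cF) \xrightarrow{\ q^* \ } \Gamma(Y; \cF) \xrightarrow{\ \nabla \ } \Gamma(Y; \cF) . \]
\end{cor}

\begin{proof}
The maps $a, b \colon Y \times T \to Y$ lie over $V \times D\DR$ and induce the same homeomorphism.
They therefore define maps of sheaves $a^*, b^* \colon \cF_Y \to \cF_{Y \times T}$ on one topological space.
Lemma \ref{lem:pullbacks}(1) identifies $\cF_{Y \times T}$ with $\cF_Y \oplus \varepsilon \cF_Y$, in such a way that $b^* = (\id, 0)$ and $\iota^*$ is the first projection.
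Since $a \iota = \id$, we have $a^* = (\id, \nabla)$ for some endomorphism $\nabla$.
The fiber product of $(\id, \nabla)$ and $(\id, 0)$ is the fiber of $\nabla$, so Proposition \ref{prop:square} gives the fiber sequence.

For a local function $f$ on $\trunc(Y) = \trunc(V) \times D$, Taylor's formula gives $a^* f = f + \varepsilon\, \partial_t f$.
If $m$ is a local section of $\pi_i \cF_Y$, the identity $a^*(fm) = a^*(f)\, a^*(m)$ then reads
\[ fm + \varepsilon \nabla(fm) = (f + \varepsilon\, \partial_t f)(m + \varepsilon \nabla m) . \]
Comparing the coefficients of $\varepsilon$ shows that $\nabla$ is a connection.
\end{proof}

\section{The Cauchy problem}

We recall the classical theorem on linear differential equations with parameters.
Let $W \subset \CC^n$ be open, let $D' \subset \CC$ be an open disc and let $z \in D'$.
Given a holomorphic $r \times r$ matrix $B$ and a holomorphic vector $g$ on $W \times D'$, there is a unique holomorphic vector $y$ on $W \times D'$ with
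\begin{equation} \label{eq:ode}
\partial_t y + B y = g, \qquad y|_{t = z} = 0 .
\end{equation}
It is the sum of the Picard series $\sum_{k \ge 0} (-IB)^k I g$, where $I$ denotes integration from $z$ to $t$.
The initial condition says that $y$ is divisible by $t - z$.
Hence the theorem says exactly that $(\partial_t + B) \circ (t-z)$ is bijective on $\cO(W \times D')^r$.
In this form it extends to all coherent sheaves:

\begin{lem} \label{lem:cauchy}
Let $S$ be an ordinary analytic space and let $M$ be a coherent sheaf on $S \times D$ with a connection $\nabla$.
For every $z \in D$, the operator $L \coloneqq \nabla \circ (t - z)$ is bijective on $M(S \times D)$.
\end{lem}

\begin{proof}
The claim is local on $S$.
After embedding $S$ as a closed subspace of an open subset of $\CC^n$ and pushing $M$ forward, we may assume that $S$ is open in $\CC^n$.
Let $K \coloneqq \{v\} \times \Delta$, where $v \in S$ and $\Delta \subset D$ is a closed disc containing $z$.
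Write $M(K)$ for the group of germs of sections along $K$.
We first show that $L$ is bijective on $M(K)$, for every coherent sheaf with connection defined near $K$.

The compact set $K$ has a basis of neighbourhoods that are polydiscs.
By Theorem A, on one of them $M$ is generated by finitely many sections $m_1, \dots, m_r$.
By Theorem B, we can write $\nabla m_j = \sum_i B_{ij} m_i$ there, with $B_{ij}$ holomorphic.
The surjection $\cO^r \to M$ then intertwines $\partial_t + B$ and $\nabla$, so its kernel $M'$ is again a coherent sheaf with connection.
Theorem B gives an exact sequence
\[ 0 \to M'(K) \to \cO(K)^r \to M(K) \to 0 , \]
compatible with the operators $L$.
By \eqref{eq:ode}, $L$ is bijective on the middle term.
It is therefore surjective on $M(K)$.
This conclusion holds for every coherent sheaf with connection near $K$, so $L$ is also surjective on $M'(K)$.
The snake lemma now shows that $L$ is injective on $M(K)$.

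For fixed $\Delta$, the groups $M(\{v\} \times \Delta)$ are the stalks of the direct image of $M|_{S \times \Delta}$ under the proper map $S \times \Delta \to S$.
So $L$ is bijective on the sections of $M|_{S \times \Delta}$.
We conclude by taking the limit over an increasing sequence of discs $\Delta$ whose interiors exhaust $D$.
\end{proof}

For $V \in \dStn$ and $z \in D$, put $s_z \coloneqq q \circ i_z \colon V \to V \times D\DR$.
We can now solve the Cauchy problem for complexes over a derived base:

\begin{prop} \label{prop:restriction}
For $V \in \dStn$, $\cF \in \Coh^-(V \times D\DR)$ and $z \in D$, the restriction map
\[ \Gamma(V \times D\DR; \cF) \to \Gamma(V; s_z^* \cF) \]
is an equivalence.
\end{prop}

\begin{proof}
Put $Y \coloneqq V \times D$.
By Corollary \ref{cor:nabla} and Lemma \ref{lem:pullbacks}(2), the map is the composite
\[ \fib(\nabla) \longrightarrow \Gamma(Y; \cF) \longrightarrow \cofib(t - z) . \]
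Its fiber is the base change of $\fib(\nabla) \to \Gamma(Y; \cF)$ along $t - z$, which is the fiber of the endomorphism $\nabla \circ (t - z)$ of $\Gamma(Y; \cF)$.
By Lemma \ref{lem:cartan}, we have $\pi_i \Gamma(Y; \cF) = M(\trunc(V) \times D)$, where $M \coloneqq \pi_i \cF_Y$ is a coherent sheaf with connection.
Lemma \ref{lem:cauchy} shows that $\nabla \circ (t-z)$ is bijective on each of these groups, so its fiber is zero.
\end{proof}

\section{The correspondence over a derived base}

In this section $\cC$ stands for either $\Coh^-$ or $\Perf$.
We begin with the disc.

\begin{prop} \label{prop:disc}
Let $V \in \dStn$ and let $p \colon V \times D\DR \to V$ be the projection.
Then $p^* \colon \cC(V) \to \cC(V \times D\DR)$ is an equivalence.
\end{prop}

\begin{proof}
Write $D\DR$ as a colimit of derived Stein spaces $U_\alpha$, and let $p_\alpha \colon V \times U_\alpha \to V$ be the projections.
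The functor $p^* \colon \Mod(V) \to \Mod(V \times D\DR) \simeq \lim_\alpha \Mod(V \times U_\alpha)$ has the right adjoint $p_* \cF = \lim_\alpha p_{\alpha *} \cF_{V \times U_\alpha}$.
In particular, for each Stein open subset $W \subset V$,
\[ \Gamma(W; p_* \cF) \simeq \Gamma(W \times D\DR; \cF) . \]
This equivalence is pullback along $p$ followed by the counit $c \colon p^* p_* \cF \to \cF$.

Let $\cF \in \cC(V \times D\DR)$ and $z \in D$.
As $p s_z = \id$, the map $s_z^*(c)$ goes from $p_* \cF$ to $s_z^* \cF$, and on sections over $W$ it is the restriction map $\Gamma(W \times D\DR; \cF) \to \Gamma(W; s_z^* \cF)$.
By Proposition \ref{prop:restriction}, $s_z^*(c)$ is an equivalence.
Thus $p_* \cF \simeq s_z^* \cF$ belongs to $\cC(V)$, and $(p^*, p_*)$ restricts to an adjunction between $\cC(V)$ and $\cC(V \times D\DR)$.

Let $\cK \in \Coh^-(V \times D)$ be the pullback of $\cofib(c)$ along $q$.
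We have just seen that $i_z^* \cK \simeq 0$ for every $z$.
By Lemma \ref{lem:pullbacks}(2), $t - z$ acts invertibly on the coherent sheaves $\pi_i \cK$.
By Nakayama's lemma, their stalks vanish at all points $(v, z)$.
Since $z$ is arbitrary, $\cK \simeq 0$.
Since $q$ is an effective epimorphism, $c$ is an equivalence.

Finally, let $e \colon \cG \to p_* p^* \cG$ be the unit at $\cG \in \cC(V)$.
The triangle identity shows that $p^*(e)$ is an equivalence, and hence so is $e \simeq s_0^* p^*(e)$.
\end{proof}

The general case follows formally.

\begin{thm} \label{thm:main}
Let $X$ be a complex manifold and let $V$ be any derived analytic stack.
The functors
\[ \RH^* \colon \Coh^-(V \times X\B) \to \Coh^-(V \times X\DR), \qquad \RH^* \colon \Perf(V \times X\B) \to \Perf(V \times X\DR) \]
are equivalences of symmetric monoidal stable $\infty$-categories, natural in $V$.
In particular, Theorem \ref{thm:intro} holds.
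\end{thm}

\begin{proof}
Call a morphism of stacks $Z \to Z'$ a \emph{$\cC$-equivalence} if $\cC(V \times Z') \to \cC(V \times Z)$ is an equivalence for every stack $V$.
Such morphisms are stable under composition and under taking the product with any stack.
Since $\cC(V \times Z)$ takes colimits in either variable to limits, they are also stable under colimits, and the condition need only be tested for $V \in \dStn$.

By Proposition \ref{prop:disc}, $D\DR \to *$ is a $\cC$-equivalence.
Hence so is the composite
\[ (D^n)\DR = (D\DR)^n \to (D\DR)^{n-1} \to \cdots \to * . \]
In other words, $P\DR \to P\B$ is a $\cC$-equivalence for every $P \in \cP$.
By Lemma \ref{lem:polydiscs}, the colimit of these morphisms is $\RH \colon X\DR \to X\B$, which is therefore a $\cC$-equivalence.

Being a pullback functor, $\RH^*$ is exact and symmetric monoidal, naturally in $V$.
Its underlying functor is an equivalence, so it is an equivalence of symmetric monoidal stable $\infty$-categories.
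\end{proof}

\begin{rem}
Taking for $V$ an ordinary Stein space gives the results over an underived base in \cite[Proposition 5.4 and Corollary 5.5]{Porta}.
One may also replace $\dStn$ by the site of ordinary Stein spaces throughout.
Lemmas \ref{lem:pullbacks} and \ref{lem:formal} are then elementary and the rest of the proof is unchanged, so the theorem holds for underived mapping stacks as well.
\end{rem}

\end{document}
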